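\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Robin and Neumann Laplacians on planar cusps]
{Robin and Neumann Laplacians on planar cusps: the exact Tauberian condition and remainder estimates}
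\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kova\v{r}\'{\i}k proved, under a Tauberian hypothesis, that the counting function of a Robin Laplacian on a planar cusp is asymptotic to the sum $\cN(\la)$ of the counting functions of the Dirichlet Laplacian and of a one-dimensional operator. For Robin coefficients bounded above and away from zero we show that this formula holds if and only if $\cN(\la+1)\sim\cN(\la)$, and that it can fail. For the Neumann Laplacian we show that it needs no Tauberian hypothesis and has an error $\cO(\sqrt\la\log\la)$. For monotone data we prove an explicit formula with a remainder estimate which is uniform in the boundary condition and requires only a Lipschitz boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $N_\la(T)$ be the number of eigenvalues of an operator $T$ below $\la$. On a bounded Lipschitz domain $U\subset\R^2$ both the Dirichlet and the Neumann Laplacian obey Weyl's law \cite{we} with Courant's remainder,
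\begin{equation}\label{courant}
N_\la(-\Delta^{D/N}_U)=\frac{|U|}{4\pi}\,\la+\cO(\sqrt\la\,\log\la)\qquad\la\to\infty,
\end{equation}
see \cite{co,ns}. This paper is about the unbounded domains
\begin{equation}\label{region}
\Omega=\{(x,y)\in\R^2:\ x>1,\ |y|<f(x)\},\qquad f(x)\to0\quad (x\to\infty),
\end{equation}
on which even the leading term depends on the boundary condition. For the Dirichlet Laplacian the leading term was found in \cite{ro,si,be1}, and finer results are contained in \cite{be2,bl}. The Neumann spectrum is discrete only for very thin cusps \cite{eh,ds}. Jak\v{s}i\'c, Mol\v{c}anov and Simon \cite{jms} showed that Weyl's term must then be supplemented by the counting function of a one-dimensional operator; see also \cite{ber,sol}. Netrusov \cite{net} characterised the cases in which Weyl's term alone suffices and estimated the remainder. For smooth profiles with regular behaviour at infinity, precise Dirichlet and Neumann asymptotics were obtained microlocally by Ivrii \cite{iv1,iv2}.

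The Robin condition $\pd_nu+h(x)u=0$ on $y=\pm f(x)$ was treated by Kova\v{r}\'{\i}k \cite{k}, whose work is the closest to ours. Put $\sigma=h\sqrt{1+f'^2}$, let $A_\sigma$ be the Robin Laplacian, and let $\cH_\sigma$ be the operator obtained by restricting its form to functions of $x$. The main theorem of \cite{k} is
\begin{equation}\label{K}
N_\la(A_\sigma)\ \sim\ \cN(\la):=N_\la(-\Delta^D_\Omega)+N_\la(\cH_\sigma)\qquad\la\to\infty .
\end{equation}
It is proved for smooth $f$ and smooth bounded $\sigma$ under the Tauberian hypothesis
\begin{equation}\label{tauber}
N_\la((1\pm\eps)T)=N_\la(T)\,(1+\cO(\eps)),
\end{equation}
imposed on $T=\cH_\sigma$ and on a model of the Dirichlet Laplacian. A hypothesis of this kind is also made in \cite{jms}. It excludes counting functions of superpolynomial growth, and \cite[Remark 2.7]{k} suggests that it can be weakened.

We prove three results in this direction.
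\begin{enumerate}
\item For bounded measurable $\sigma$, formula \eqref{K} holds whenever $\cN(\la+1)\sim\cN(\la)$. If $\liminf\sigma>0$, this condition is also \emph{necessary}. For instance, if $f=1/(1+\log x)$ and $\sigma>0$ is constant, then $N_\la(A_\sigma)\sim e^{\sigma/3}\cN(\la)$.
\item For $\sigma\equiv0$ no Tauberian hypothesis is needed, and the error is $\cO(\sqrt\la\log\la)$ however fast $N_\la(\cH_0)$ grows.
\item If $\sigma/f$ increases to infinity, then $N_\la(A_\sigma)$ is given by an explicit sum over transverse modes, with a remainder estimate. For constant $h>0$ and any decreasing Lipschitz $f=\cO(x^{-\alpha})$, $\alpha>0$, the remainder is the same as in \eqref{courant}, although the perimeter, and possibly the area, is infinite.
\end{enumerate}

The results are stated in section \ref{main}. Section \ref{aux} contains our main tool, an estimate for the index of a matrix Sturm--Liouville form in which oscillating and decaying modes are coupled. In section \ref{proofs} we first enclose the Laplacian between two such forms and estimate the coupling in trace norm. Then we analyse the far end of the cusp. Counterexamples are collected in section \ref{counter}, and the transverse problem is treated in the appendix.

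\section{Preliminaries and notation}\label{prelim}

The index $\ind q$ of a quadratic form is the maximal dimension of a subspace on which it is negative definite. We define $N_\la(T)$ as the index of the form of $T-\la$, so that the spectrum of $T$ is discrete if and only if $N_\la(T)<\infty$ for all $\la$. Test functions are real, $\|\cdot\|_1$ is the trace norm, and limits of measurable functions are understood up to null sets. The following assumption is always in force.

\begin{assumption}\label{ass-f}
The function $f:[1,\infty)\to(0,\infty)$ is Lipschitz, tends to zero, and is nonincreasing on some interval $[x_0,\infty)$. The function $\sigma\ge0$ is measurable and locally bounded on $[1,\infty)$.
\end{assumption}

\noindent We write
$$
w=\sigma/f,\qquad \rho=-f'/f .
$$
For an interval $I\subset(1,\infty)$ let $\Omega_I=\{(x,y)\in\Omega:x\in I\}$ and
$$
Q_{\sigma,I}[u]=\int_{\Omega_I}|\nabla u|^2\,dxdy+\int_I\sigma(x)\big(u(x,f(x))^2+u(x,-f(x))^2\big)\,dx .
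$$
On the functions $u\in H^1(\Omega_I)$ for which it is finite, this form generates an operator $A^N_{\sigma,I}$. If $u$ is also required to vanish at the finite ends of $I$, we get $A^D_{\sigma,I}$. In the same way the form
$$
\int_I(v'^2+w\,v^2)\,f\,dx\qquad\text{in } L^2(I,f\,dx)
$$
generates $\cH^N_{\sigma,I}$ and $\cH^D_{\sigma,I}$. We put $A_\sigma=A^D_{\sigma,(1,\infty)}$ and $\cH_\sigma=\cH^D_{\sigma,(1,\infty)}$. Functions of bounded support are form cores. For smooth $f$, multiplication by $\sqrt f$ transforms $\cH_\sigma$ into the operator $-d^2/dx^2+(\sqrt f)''/\sqrt f+\sigma/f$ of \cite{k}. The symbol $\sigma\equiv\infty$ stands for the Dirichlet condition on $y=\pm f(x)$, so $A_\infty=-\Delta^D_\Omega$.

We use Dirichlet--Neumann bracketing in $x$ freely. For the one-dimensional operators, imposing a Dirichlet condition at one point changes $N_\la$ by at most one. Test functions independent of $y$ give
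\begin{equation}\label{trivial}
N_\la(\cH^D_{\sigma,I})\le N_\la(A^D_{\sigma,I}).
\end{equation}

Let $\mu_0(x)<\mu_1(x)<\dots$ be the eigenvalues of $-d^2/dy^2$ on $(-f(x),f(x))$ with the Robin coefficient $\sigma(x)$ at both ends. They are determined by
\begin{equation}\label{mu}
f\sqrt{\mu_k}=\frac{k\pi}2+\arctan\frac{\sigma}{\sqrt{\mu_k}},
\end{equation}
where the last term is $0$ for $\sigma=0$ and $\pi/2$ for $\sigma=\infty$. Define
$$
\phi_\sigma(x,\la)=\frac1\pi\sum_{k\ge0}(\la-\mu_k(x))_+^{1/2},\qquad
\Phi_{\sigma,I}(\la)=\int_I\phi_\sigma(x,\la)\,dx,\qquad\Phi_\sigma=\Phi_{\sigma,(1,\infty)}.
$$
From \eqref{mu} and a comparison of the sum with an integral,
\begin{equation}\label{phi}
\phi_\infty\le\phi_\sigma\le\phi_0=\phi_\infty+\frac{\sqrt\la}\pi,\qquad \phi_\infty\le\frac{\la f}{2\pi}\le\phi_0 .
\end{equation}

\noindent We work with two classes of coefficients.

\begin{assumption}\label{ass-b}
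The function $\sigma$ is bounded, and $f'(x)^2/f(x)\to0$ as $x\to\infty$.
\end{assumption}

\noindent The second condition follows from the hypothesis $f''\to0$ of \cite{k}, by \cite[Lemma 2.3]{k}. It implies $f'^2/f\le C|(\sqrt f)'|$ and hence
\begin{equation}\label{fisher}
\int_1^\infty\frac{f'^2}{f}\,dx<\infty .
\end{equation}

\begin{assumption}\label{ass-m}
Either $\sigma/f$ is nondecreasing on $[x_0,\infty)$, or $\sigma\equiv\infty$.
\end{assumption}

\noindent This holds for every constant $\sigma$, and it allows unbounded and discontinuous $\sigma$. It makes all $\mu_k$ nondecreasing on $[x_0,\infty)$, see Lemma \ref{static}. In this case we put
$$
x_\la=\sup\big(\{x_0\}\cup\{x\ge x_0:\mu_0(x)<\la\}\big),
$$
which is finite if $\sigma/f\to\infty$. The remainder will be measured by
\begin{equation}\label{R}
R(\la,a)=\sqrt\la\,\log\la+\sqrt\la\int_1^a\frac{f(x)}x\,dx+\log a+\log_+\frac1{f(a)} .
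\end{equation}

\section{Main results}\label{main}

\begin{theorem}\label{disc}
Under Assumption \ref{ass-b}, the spectrum of $A_\sigma$ is discrete if and only if that of $\cH_\sigma$ is.
\end{theorem}

\begin{theorem}\label{principle}
Let Assumption \ref{ass-b} hold and let $\cH_\sigma$ have discrete spectrum. Denote by $\sigma_-$ and $\sigma_+$ the lower and upper limits of $\sigma$ at infinity. Let $\delta_+>\sigma_+^2/3$, and let $\delta_-=0$ or $0<\delta_-<\sigma_-^2/3$. Then
\begin{equation}\label{shift}
(1-o(1))\,\cN(\la+\delta_-)\le N_\la(A_\sigma)\le(1+o(1))\,\cN(\la+\delta_+)\qquad\la\to\infty .
\end{equation}
Consequently the condition
\begin{equation}\label{exact}
\cN(\la+1)\sim\cN(\la)\qquad\la\to\infty
\end{equation}
is sufficient for \eqref{K}, and if $\sigma_->0$ it is also necessary. Condition \eqref{exact} holds whenever $N_{\la+1}(\cH_\sigma)\sim N_\la(\cH_\sigma)$.
\end{theorem}

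\begin{remark}
Hypothesis \eqref{tauber} for $\cH_\sigma$ implies $N_{\la+1}(\cH_\sigma)\sim N_\la(\cH_\sigma)$. Thus Theorem \ref{principle} contains \cite[Theorems 3.3 and 3.6]{k}, where we take $f$ to be regular up to $x=1$. Neither the Tauberian hypothesis on the Dirichlet part nor any smoothness of $\sigma$ is needed.
\end{remark}

\noindent For the Neumann Laplacian even \eqref{exact} is superfluous.

\begin{theorem}\label{neumann}
Suppose that \eqref{fisher} holds and that $A_0$ has discrete spectrum. Then
$$
N_\la(A_0)=\frac{|\Omega|}{4\pi}\,\la+N_\la(\cH_0)+\cO(\sqrt\la\,\log\la)\qquad\la\to\infty .
$$
\end{theorem}

\noindent The next result applies whether or not \eqref{K} is true.

\begin{theorem}\label{explicit}
Let Assumption \ref{ass-m} hold with $\sigma/f\to\infty$, and let $\sigma\le\tilde\sigma\le(1+|f'|)\,\sigma$. Then
\begin{equation}\label{explicit-eq}
\Big|N_\la(A_{\tilde\sigma})-\frac1\pi\sum_{k\ge0}\int_1^\infty(\la-\mu_k(x))_+^{1/2}\,dx\Big|\le C\,R(\la,x_\la)\qquad\forall\,\la\ge2,
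\end{equation}
where $\mu_k$ and $x_\la$ are formed with $\sigma$, and $C$ depends only on $f$ and $x_0$. If $\sigma\in(0,\infty]$ is constant and $f=\cO(x^{-\alpha})$ for some $\alpha>0$, the right hand side is $\cO(\sqrt\la\log\la)$.
\end{theorem}

\noindent The choice $\sigma=h$, $\tilde\sigma=h\sqrt{1+f'^2}$ gives the Robin condition with a constant coefficient $h$.

\begin{corollary}\label{finite}
Let $|\Omega|<\infty$ and let $\sigma\in(0,\infty)$ be constant. Then
\begin{align*}
N_\la(A_\sigma)&=\frac{|\Omega|}{4\pi}\,\la+\frac1\pi\int_1^\infty\Big(\la-\frac\sigma{f}\Big)_+^{1/2}dx+o(\la)\\
&=\frac{|\Omega|}{4\pi}\,\la+N_\la(\cH_\sigma)+o(\la).
\end{align*}
Weyl's law $N_\la(A_\sigma)\sim|\Omega|\la/4\pi$ holds if and only if $x^2f(x)\to0$.
\end{corollary}

\noindent For smooth $f$ the sufficiency of $x^2f\to0$ is part of \cite[Corollary 3.8]{k}.

\begin{remark}
Section \ref{counter} shows that for variable $\sigma$ formula \eqref{K} can fail even if $|\Omega|<\infty$. It also shows that the error in \eqref{explicit-eq} is in general not $o(R(\la,x_\la))$, and that for the Dirichlet Laplacian with $f=\cO(x^{-\alpha})$ it is never $o(\sqrt\la)$. Two questions remain open here. We do not know whether the factor $\log\la$ can be removed for Lipschitz profiles of power decay. And if $\sigma_-=0$ but $\sigma\not\equiv0$, we prove only the sufficiency of \eqref{exact}.
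\end{remark}

\subsection{Examples}\label{examples}
Let $\sigma\in(0,\infty)$ be constant.

\subsubsection{$f(x)=x^{-\alpha}$, $\alpha>0$, $\alpha\ne1$.}
Put $p=1/\alpha$, and for $\kappa>0$ put $r=2\kappa/\pi$ and $\theta=\frac2\pi\arctan(\sigma/\kappa)$. By \eqref{mu} and the Euler--Maclaurin formula,
$$
\sum_k|\{x>1:\mu_k(x)<\kappa^2\}|=\sum_k\Big(\frac{r^p}{(k+\theta)^p}-1\Big)_+=r^p\zeta(p,\theta)+\frac r{\alpha-1}+\cO(1),
$$
where $\zeta(p,\theta)$ is the Hurwitz zeta function. Integration against $\pi^{-1}\kappa(\la-\kappa^2)^{-1/2}d\kappa$ over $(0,\sqrt\la)$ gives $\Phi_\sigma(\la)$. So by Theorem \ref{explicit},
$$
N_\la(A_\sigma)=\frac{\la}{2\pi(\alpha-1)}+\frac1\pi\int_0^{\sqrt\la}r^p\,\zeta(p,\theta)\,\frac{\kappa\,d\kappa}{\sqrt{\la-\kappa^2}}+\cO(\sqrt\la\log\la).
$$
For $\alpha>1$ the identity $\zeta(p,\theta)=\theta^{-p}+\zeta(p,1+\theta)$ gives $r^p\zeta(p,\theta)=(\kappa^2/\sigma)^p+r^p\zeta(p)+\cO(1)$. With $\mathrm B$ the beta function, we obtain
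\begin{align*}
N_\la(A_\sigma)={}&\frac{|\Omega|}{4\pi}\,\la+\frac{\mathrm B(1+p,\frac12)}{2\pi\,\sigma^{p}}\,\la^{\frac12+p}\\
&+\frac{\zeta(p)}{2\pi}\Big(\frac2\pi\Big)^p\,\mathrm B\Big(1+\frac p2,\frac12\Big)\,\la^{\frac{1+p}2}+\cO(\sqrt\la\log\la).
\end{align*}
The first two terms appear in \cite{k}, with an error which is $o$ of their sum.

\subsubsection{$f(x)=(1+\log x)^{-\gamma}$, $\gamma>0$.}
Here all the hypotheses of \cite{k} hold except \eqref{tauber}. Lemma \ref{one-dim} below and Laplace's method give
$$
N_\la(\cH_\sigma)\sim\frac1{2\pi e}\int_0^\la\frac{\exp((\tau/\sigma)^{1/\gamma})}{\sqrt{\la-\tau}}\,d\tau\sim C_{\sigma,\gamma}\,\la^{\frac{\gamma-1}{2\gamma}}\exp\big((\la/\sigma)^{1/\gamma}\big),
$$
while $\log N_\la(-\Delta^D_\Omega)=\cO(\la^{1/(2\gamma)})$ by Theorem \ref{explicit}. Letting $\delta_\pm\to\sigma^2/3$ in \eqref{shift}, we find
$$
\lim_{\la\to\infty}\frac{N_\la(A_\sigma)}{\cN(\la)}=
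\begin{cases}1&\gamma>1,\\ e^{\sigma/3}&\gamma=1,\\ \infty&\gamma<1.\end{cases}
$$

\section{Auxiliary material}\label{aux}

For a scalar monotone potential, the Pr\"ufer transformation gives the semiclassical count with a logarithmic error, see \cite{ha}. We need a matrix version in which the decaying modes cost only $\cO(1)$ each, whatever the length of the interval. Its proof combines the matrix Pr\"ufer angle \cite[Chap.~10]{at}, \cite{hs} with Backlund's method of bounding an argument by Jensen's formula \cite[\S9.4]{ti}. The result resembles Sobolev's bound on the spectral shift function \cite{so}.

Let $I=(a,b)$ be bounded, let $\mu_0,\dots,\mu_{L-1}$ be any nondecreasing Lipschitz functions on $I$, and put $\mu=\diag(\mu_k)$. Let $B,K,G$ be bounded measurable real $L\times L$ matrix functions, with $K$ and $G$ symmetric and nonnegative. Consider the form
\begin{equation}\label{q}
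q[\psi]=\int_I\Big(\big\langle(1+K)^{-1}(\psi'+B\psi),\psi'+B\psi\big\rangle+\big\langle(\mu-\la+G)\psi,\psi\big\rangle\Big)dx .
\end{equation}
Call the index $k$ \emph{open} at $x$ if $\mu_k(x)<\la$ and \emph{closed} otherwise, and put $s_k(x)=-1$ and $s_k(x)=1$ respectively. For $0<\eps\le1/|I|$ let
\begin{equation}\label{P}
\begin{gathered}
p_k=(|\mu_k-\la|+\eps^2)^{1/2},\qquad P=\diag(p_k),\qquad S=\diag(s_k),\\
\tilde B=P^{1/2}BP^{-1/2}-\tfrac12P^{-1}P' .
\end{gathered}
\end{equation}

\begin{lemma}\label{index}
Suppose that $\tilde B=\Theta+E$ with bounded measurable real $\Theta$ and $E$, where $\Theta^T=-\Theta$ and $\Theta S=S\Theta$. Then, both on $H^1_0(I;\R^L)$ and on $H^1(I;\R^L)$,
$$
\Big|\ind q-\frac1\pi\sum_{k<L}\int_I(\la-\mu_k)_+^{1/2}dx\Big|\le CL+C\int_I\big(\|E\|_1+\tr PK+\tr P^{-1}G\big)\,dx
$$
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Put $E_1=P^{1/2}KP^{1/2}$ and $E_2=P^{-1/2}GP^{-1/2}-\eps^2SP^{-1}$. The substitution $\psi=P^{-1/2}\xi$ turns $q$ into
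$$
\int_I\Big(\big\langle(P+E_1)^{-1}(\xi'+\tilde B\xi),\xi'+\tilde B\xi\big\rangle+\big\langle(SP+E_2)\xi,\xi\big\rangle\Big)dx .
$$
Let $\hat q$ be this form plus $|\xi(b)|^2$, on $\{\xi\in H^1:\xi(a)=0\}$. Its index differs from the two indices in the statement by at most $2L$. Set
$$
\Pi_\pm=\int_I\sum_{k:\,s_k=\pm1}p_k\,dx,\qquad \cE=\int_I\big(2\|E\|_1+\|E_1\|_1+\|E_2\|_1\big)\,dx .
$$
We have $\|\eps^2P^{-1}\|_1\le L\eps$, and $0\le p_k-(\la-\mu_k)^{1/2}\le\eps$ for open $k$. So it suffices to prove
\begin{equation}\label{goal}
|\ind\hat q-\Pi_-/\pi|\le C(L+\cE).
\end{equation}

For $z\in\mathbb C$ let the $2L\times L$ matrix $Z=\binom XY$ solve $Z'=(\cM_0+z\cM_1)Z$ with $X(b)=1$, $Y(b)=-1$, where
$$
\cM_0=\begin{pmatrix}-\Theta&P\\ SP&-\Theta\end{pmatrix},\qquad
\cM_1=\begin{pmatrix}-E&E_1\\ E_2&E^T\end{pmatrix}.
$$
Then $F(x,z)=Y+iX$ is entire in $z$. For real $z$ the system is real and Hamiltonian, so $X^TY=Y^TX$ and $F^*F=X^TX+Y^TY>0$. For such $z$ let $\vartheta(z)$ be the increment of $\arg\det F(x,z)$ as $x$ runs from $a$ to $b$.

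\smallskip
\emph{The case $z=1$.} Here we have the Euler system of $\hat q$ with its natural condition at $b$. The eigenvalues of the same problem on $(x,b)$ are continuous and strictly increasing in $x$, and they tend to $+\infty$ as $x\to b$. Zero is an eigenvalue of multiplicity $\dim\ker X(x)$. This gives Morse's formula
$$
\ind\hat q=\sum_{a<x<b}\dim\ker X(x).
$$
The matrix $U=F\bar F^{-1}$ is unitary, $\ker(U-1)=Y\ker X$, and
$$
-i\,\bar F^*U^*U'\bar F=2(Y^TX'-X^TY').
$$
On $\ker(U-1)$ the form of $-iU^*U'$ therefore equals that of $2(P+E_1)\ge2\eps$. As the coefficients are bounded, it is uniformly positive on the eigenvectors of $U$ with eigenvalues near $1$. So the eigenvalues of $U$ pass through $1$ only counterclockwise. Since $\arg\det U=2\arg\det F$, it follows that
\begin{equation}\label{morse}
|\ind\hat q-\vartheta(1)/\pi|\le L .
\end{equation}

\emph{The case $z=0$.} The matrix $S$ is piecewise constant and commutes with $\Theta$. On each interval where it is constant, the closed rows of $X+Y$ solve a homogeneous linear system. They vanish at $b$, and the set of closed indices only shrinks as $x$ decreases. Hence the closed rows of $X+Y$ vanish for every $x$. It follows that $F'=(-\Theta+\diag(d_k))F$, where $d_k=ip_k$ for open $k$ and $d_k=-p_k$ for closed $k$. As $\tr\Theta=0$,
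\begin{equation}\label{zero}
\vartheta(0)=\Pi_-,\qquad|\det F(a,0)|=2^{L/2}e^{\Pi_+}.
\end{equation}

\emph{Complex $z$.} Let $\cM=\cM_0+z\cM_1$ and let $\mathcal P$ be the orthogonal projection onto the range of $Z$. The nonzero eigenvalues of $\cM_0+\cM_0^*$ are $\pm2p_k$ with $k$ closed. Thus
$$
(\log\det Z^*Z)'=\tr\big((\cM+\cM^*)\mathcal P\big)\ge-2\sum_{k:\,s_k=1}p_k-2|z|\,\|\cM_1\|_1 .
$$
Moreover $\det Z^*Z=2^L$ at $b$, and $F^*F\le2Z^*Z$. By \eqref{zero} the entire function $g(z)=\det F(a,z)/\det F(a,0)$ satisfies
$$
g(0)=1,\qquad|g(z)|\le2^{L/2}e^{|z|\cE}.
$$
Jensen's formula for $\frac12(g(z)+\overline{g(\bar z)})$ in the disc $|z|\le e$ shows that $\operatorname{Re}g$ has at most $L+e\cE$ zeros in $[0,1]$. Hence the increment of $\arg g$ along $[0,1]$ is at most $\pi(1+L+e\cE)$ in modulus. This increment equals $\vartheta(0)-\vartheta(1)$, because $\det F\ne0$ on $[a,b]\times[0,1]$ and $F(b,z)$ is constant. Together with \eqref{morse} and \eqref{zero} this proves \eqref{goal}.
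\end{proof}

\begin{lemma}\label{one-dim}
Let $\sigma\in(0,\infty)$ be constant. For large $\la$ choose $b>x_0$ with $f(b)=\sigma/\la$. Then
$$
N_\la(\cH_\sigma)=\frac1\pi\int_1^\infty\Big(\la-\frac\sigma f\Big)_+^{1/2}dx+\cO(\sqrt\la+\log b).
$$
\end{lemma}

\begin{proof}
The interval $(1,x_0)$ contributes $\cO(\sqrt\la)$ to both sides, and $(b,\infty)$ contributes nothing. On $(x_0,b)$ the substitution $\psi=\sqrt f\,v$ leads to \eqref{q} with $L=1$, $\mu_0=\sigma/f$, $B=\rho/2$ and $K=G=0$. Take $\eps=1/b$ and $\Theta=0$. Then $\int|E|\le\frac12\int(\rho+|p_0'|/p_0)=\cO(\log(\la b))$.
\end{proof}

\noindent Trace norms will be estimated by a standard fact about Schur multipliers.

\begin{lemma}\label{schur}
Suppose that $s\mapsto\chi(e^s)$ is a Schwartz function. For any numbers $r_j>0$ and vectors $y,z$, the matrix $(y_jz_k\,\chi(r_j/r_k))$ has trace norm at most $C_\chi|y||z|$.
\end{lemma}

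\begin{proof}
Write $\chi(\tau)=\int_\R\hat\chi(\theta)\tau^{i\theta}d\theta$ with $\hat\chi\in L^1$. The matrix $(y_jr_j^{i\theta}z_kr_k^{-i\theta})$ has rank at most one and trace norm $|y||z|$.
\end{proof}

\noindent Finally we recall the scalar Pr\"ufer angle for the form $\int\big(v'^2/(1+\varkappa)+(w-\la)v^2\big)f\,dx$, where $\varkappa\ge0$ is a bounded function. Write a solution of its Euler equation as $v=r\sin\theta$, $v'=(1+\varkappa)\sqrt\la\,r\cos\theta$. Then
\begin{equation}\label{pruefer}
\theta'=\sqrt\la\,(1+\varkappa\cos^2\theta)-\rho\sin\theta\cos\theta-\frac{w}{\sqrt\la}\sin^2\theta .
\end{equation}
If $\theta=0$ at the left end of an open interval, then by Sturm's theorem the index of the form with Dirichlet conditions is the number of positive multiples of $\pi$ attained by $\theta$ in that interval.

\section{Proofs of the main results}\label{proofs}

Steps 1--3 prove Theorem \ref{explicit}; in them $C$ depends only on $f$ and $x_0$. Step 4 adds the analysis of the tail needed for the other theorems.

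\subsection{Step 1}\label{step1}
We begin by reducing the problem to finitely many modes. Let $\la\ge2$ and $L\in\{1,2,4,\dots\}$. A bounded interval $I=(a,b)\subset(x_0,\infty)$ on which $w$ is bounded and nondecreasing is called a \emph{block of order $L$} if on $I$
$$
L/2\le\sqrt\la\,f\le L\quad(L\ge2),\qquad\qquad \sqrt\la\,f\le1,\ \ w\le2\la\quad(L=1).
$$
By \eqref{mu} and the inequality $\mu_0\le w$, on a block we have
\begin{equation}\label{sizes}
\mu_k\le\pi^2\la\quad(k<L),\qquad\mu_k-\la\ge k^2/f^2\ge\la\quad(k\ge L).
\end{equation}
In Steps 1 and 2 we assume in addition that
\begin{equation}\label{regular}
w\ \text{is Lipschitz}\quad\text{and}\quad\mu_L'\le CL^2/f^3\quad\text{on } I .
\end{equation}

The unitary substitution $u(x,y)=f^{-1/2}v(x,y/f)$ gives
\begin{equation}\label{straight}
Q_{\sigma,I}[u]=\int_I\Big(\|\pd_xv+\rho\,\cD v\|^2+f^{-2}\|\pd_tv\|^2+w\big(v(x,1)^2+v(x,-1)^2\big)\Big)dx,
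\end{equation}
where $\cD=t\pd_t+\frac12$ and the norms are those of $L^2(-1,1)$. The last two terms make up the transverse form, whose eigenvalues are $\mu_k(x)$. Let $e_k(x,\cdot)$ be its normalised eigenfunctions, with $c_k(x):=e_k(x,1)>0$, and put
$$
B_{jk}=\langle e_j,\pd_xe_k+\rho\,\cD e_k\rangle,\qquad j,k\ge0 .
$$
These coefficients are computed in Lemma \ref{coupling}. Define $L\times L$ matrices by $B=(B_{jk})_{j,k<L}$ and
\begin{gather*}
K_{ij}=\sum_{k\ge L}\frac{B_{ik}B_{jk}}{\mu_k-\la},\qquad G^{(1)}_{ij}=\sum_{k\ge L}B_{ki}B_{kj},\\
G^{(2)}_{ij}=|f'|\,w\sum_\pm e_i(x,\pm1)\,e_j(x,\pm1).
\end{gather*}
The estimates of Step 2 show that the series converge and are bounded. Let $q_-$ be the form \eqref{q} on $H^1$ with this $K$ and $G=0$. Let $q_+$ be the form \eqref{q} on $H^1_0$ with $K=0$ and $G=G^{(1)}+G^{(2)}$.

\begin{lemma}\label{reduce}
We have $N_\la(A^D_{(1+|f'|)\sigma,I})\ge\ind q_+$ and $N_\la(A^N_{\sigma,I})\le\ind q_-$.
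\end{lemma}

\begin{proof}
If $v=\sum_{k<L}\psi_ke_k$, then $Q_{(1+|f'|)\sigma,I}[u]-\la\|u\|^2=q_+[\psi]$ by Parseval's identity. This gives the first inequality.

For general $v\in H^1(I\times(-1,1))$ put $\psi_k=\langle e_k,v\rangle$, $\psi=(\psi_k)_{k<L}$ and $\eta=((\mu_k-\la)^{1/2}\psi_k)_{k\ge L}$. For almost every $x$ the expansion $v=\sum\psi_ke_k$ converges in $H^1(-1,1)$. Since $\langle\pd_xe_j,e_k\rangle=-\langle e_j,\pd_xe_k\rangle$,
$$
\langle e_j,\pd_xv+\rho\,\cD v\rangle=\psi_j'+\sum_{k\ge0}B_{jk}\psi_k=(\psi'+B\psi+T\eta)_j,\qquad j<L,
$$
where $T_{jk}=B_{jk}(\mu_k-\la)^{-1/2}$, so that $TT^*=K$. By Bessel's inequality,
$$
Q_{\sigma,I}[u]-\la\|u\|^2\ge\int_I\big(|\psi'+B\psi+T\eta|^2+|\eta|^2+\langle(\mu-\la)\psi,\psi\rangle\big)dx\ge q_-[\psi].
$$
In the last step we used $\min_\eta(|y+T\eta|^2+|\eta|^2)=\langle(1+TT^*)^{-1}y,y\rangle$. Hence $u\mapsto\psi$ maps each negative subspace injectively onto a negative subspace of $q_-$.
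\end{proof}

\subsection{Step 2}\label{step2}
Now we estimate the coupling between the modes.

\begin{lemma}\label{block}
On a block of order $L$ satisfying \eqref{regular},
$$
|\ind q_\pm-\Phi_{\sigma,I}(\la)|\le CL\Big(\log(\la b)+\log\frac{f(a)}{f(b)}\Big).
$$
\end{lemma}

\begin{proof}
We apply Lemma \ref{index} with $\eps=1/(b+f(x_0))$. Since $\mu_k$ is monotone, \eqref{sizes} gives for $k<L$
\begin{equation}\label{integrals}
p_k\le C\sqrt\la,\qquad\int_I\frac{\mu_k'}{p_k}\,dx\le C\sqrt\la,\qquad\int_I\frac{\mu_k'}{p_k^2}\,dx\le C\log(\la b).
\end{equation}
Hence the integral over $I$ of
$$
\omega:=L\rho+\sum_{k<L}\mu_k'/p_k^2
$$
is bounded as in the statement. By Lemma \ref{coupling}, $B_{jk}=0$ if $j-k$ is odd. For even $j-k$,
\begin{equation}\label{B}
B_{jk}=\frac{c_jc_k\,m(\mu_k)}{\mu_k-\mu_j}\quad(j\ne k),\qquad B_{kk}=\rho c_k^2,\qquad\mu_k'=c_k^2\,m(\mu_k),
\end{equation}
where, for fixed $x$, $m$ is an affine function with slope $2\rho\ge0$. Also $c_k\le1$. With $\nu_k=f\sqrt{\mu_k}$, equation \eqref{mu} gives
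\begin{equation}\label{gap}
\mu_j-\mu_k\ge\frac{\pi(j-k)\,\nu_j}{4f^2}\ge4\eps^2\qquad\text{if } j\ge k+2 .
\end{equation}

\smallskip
\emph{The matrix $E$.} Split $\tilde B$ into blocks according to whether the indices are open or closed. Let $\Theta$ be the antisymmetric part of the two diagonal blocks, and let $E=\tilde B-\Theta$. We claim that $\|E\|_1\le C\omega$. We may fix $x$ and restrict all indices to one parity class. If $|\la_*-\la|\le\eps^2$, then $|m(\la_*)|\le m(\mu_k)+2\rho p_k^2$ for each $k$, and so
\begin{equation}\label{mstar}
|m(\la_*)|\sum_{k<L}\frac{c_k^2}{p_k^2}+\rho\sum_{k<L}c_k^2\le3\,\omega .
\end{equation}

Consider the diagonal block $s_j=s_k=s$ and put $\la_*=\la-s\eps^2$. Then $\mu_k-\la_*=sp_k^2$, $m(\mu_k)=m(\la_*)+2s\rho p_k^2$ and $p_k'=s\mu_k'/(2p_k)$. Inserting this into \eqref{P} and \eqref{B} we get, for $j=k$ as well as for $j\neq k$,
$$
\tilde B_{jk}+\tilde B_{kj}=c_jc_k\Big(2\rho-\frac{s\,m(\la_*)}{p_jp_k}\Big)\frac{\sqrt{p_jp_k}}{p_j+p_k}.
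$$
By Lemma \ref{schur} with $\chi(\tau)=\tau^{1/2}/(1+\tau)$ and by \eqref{mstar}, this matrix has trace norm at most $C\omega$.

For the off-diagonal blocks we use \eqref{gap} to choose $\la_*$ with $|\la_*-\la|\le\eps^2$ such that $r_k^2:=s_k(\mu_k-\la_*)\ge\eps^2$ for all $k$ in the parity class. Then $r_k^2\le p_k^2\le3r_k^2$. For $s_j\ne s_k$ and $\tau=r_j/r_k$,
$$
B_{jk}\sqrt{\frac{r_j}{r_k}}=s_k\,m(\la_*)\,\frac{c_j}{r_j}\,\frac{c_k}{r_k}\,\frac{\tau^{3/2}}{1+\tau^2}+2\rho\,c_jc_k\,\frac{\tau^{1/2}}{1+\tau^2}.
$$
Again the trace norm is at most $C\omega$. The corresponding block of $\tilde B$ is obtained by multiplying on both sides by diagonal matrices of norm at most $3^{1/4}$. This proves the claim.

\smallskip
\emph{The matrix $G^{(1)}$.} Let $k<L\le j$. We have $0\le m(\mu_k)\le m(\mu_L)$, and $c_j/\nu_j\le c_L/\nu_L$ by \eqref{ck}. Thus \eqref{B}, \eqref{gap} and \eqref{regular} yield
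\begin{equation}\label{G}
B_{jk}^2\le\frac{Cf^4\mu_k'\,\mu_L'}{\nu_L^2\,(j-k)^2}\le\frac{Cf\mu_k'}{(j-k)^2},\qquad G^{(1)}_{kk}\le\frac{Cf\mu_k'}{L-k}.
\end{equation}
Since $f\le L/\sqrt\la$, \eqref{integrals} gives $\int_I\tr P^{-1}G^{(1)}\le CL\log(2L)\le CL\log\la$.

\smallskip
\emph{The matrix $K$.} By \eqref{B}, $|B_{jk}+B_{kj}|\le2\rho$. With \eqref{sizes} this gives
\begin{equation}\label{Kest}
K_{jj}\le\frac2\la\,G^{(1)}_{jj}+8\rho^2\sum_{k\ge L}\frac{f^2}{k^2}\le\frac2\la\,G^{(1)}_{jj}+\frac{16f'^2}L .
\end{equation}
As $\sqrt\la\,f'^2\le L\rho|f'|$, we obtain $\tr PK\le C\tr P^{-1}G^{(1)}+CL\rho$.

\smallskip
\emph{The matrix $G^{(2)}$.} By \eqref{FH}, $\mu_k'\ge\rho f^2w^2c_k^2$. Hence $G^{(2)}_{kk}=2\rho fwc_k^2\le2\sqrt{\rho\mu_k'}$, and $\tr P^{-1}G^{(2)}\le\omega$.

\smallskip
The modes $k\ge L$ do not contribute to $\Phi_{\sigma,I}(\la)$, so Lemma \ref{index} completes the proof.
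\end{proof}

\subsection{Step 3}\label{step3}
Next we remove \eqref{regular} and add up the blocks.

\begin{proposition}\label{head}
Let Assumption \ref{ass-m} hold and let $\sigma\le\tilde\sigma\le(1+|f'|)\sigma$. Then for all $\la\ge2$ and $a\ge x_0$
$$
\big|N_\la(A^{D/N}_{\tilde\sigma,(1,a)})-\Phi_{\sigma,(1,a)}(\la)\big|\le C\,R(\la,a).
$$
\end{proposition}

\begin{proof}
First let $\sigma$ be finite and let $I$ be any block of order $L$. Extend $f$ and $w$ from $I$ to $\R$ by their limits at the ends of $I$. Put $\ell=\la^{-1/2}$ and define $w_\pm$ by
$$
\arctan\frac{Lw_\pm(x)}\la=\frac1\ell\int_0^\ell\arctan\frac{Lw(x\pm s)}\la\,ds .
$$
These functions are nondecreasing and Lipschitz, and
\begin{gather*}
w(x-\ell)\le w_-(x)\le w(x)\le w_+(x)\le w(x+\ell),\\
w_\pm'\le\frac{\pi\la^{3/2}}{2L}\Big(1+\frac{L^2w_\pm^2}{\la^2}\Big).
\end{gather*}
So $I$ is also a block for $w_\pm$. For the coefficient $fw_\pm$ we have $c_L^2(1+L^2w_\pm^2/\la^2)\le C$. For $L=1$ this is because $w_\pm\le2\la$. For $L\ge2$ it follows from \eqref{ck}, $\nu_L\le\pi L$ and $f^2\ge L^2/(4\la)$. Now \eqref{FH} gives
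$$
\mu_L'\le2\rho\mu_L+2c_L^2w_\pm'\le C\big(L^2/f^3+\la^{3/2}/L\big)\le CL^2/f^3,
$$
which is \eqref{regular}. By Lemma \ref{static},
$$
\phi_{fw_+}(x,\la)\ge\phi_\sigma(x+\ell,\la),\qquad\phi_{fw_-}(x,\la)\le\phi_\sigma(x-\ell,\la).
$$
Since $0\le\phi_\sigma\le L\sqrt\la$, the integrals $\Phi_{fw_\pm,I}$ differ from $\Phi_{\sigma,I}$ by at most $L$. Finally $fw_-\le\tilde\sigma\le(1+|f'|)fw_+$. Lemmas \ref{reduce} and \ref{block} therefore show that on every block
\begin{equation}\label{block2}
|N_\la(A^{D/N}_{\tilde\sigma,I})-\Phi_{\sigma,I}(\la)|\le CL\Big(\log(\la\sup I)+\log\frac{\sup_If}{\inf_If}\Big).
\end{equation}

Put $a'=\min(a,x_\la)$. On $(a',a)$ we have $\mu_0\ge\la$, so this interval contributes neither to $N_\la$ nor to $\Phi$. The operators on $(1,x_0)$ lie between the Neumann and Dirichlet Laplacians of a fixed Lipschitz domain. By \eqref{courant} and \eqref{phi} they cause an error of at most $C\sqrt\la\log\la$. We divide $(x_0,a')$ into the intervals
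$$
I_0=\{\sqrt\la\,f\le1\},\qquad I_n=\{2^{n-1}<\sqrt\la\,f\le2^n\},\quad n\ge1,
$$
discarding the empty ones. The interior of $I_n$ is a block of order $2^n$; for $n=0$ use \eqref{thin}. The last logarithm in \eqref{block2} is at most $\log2$ for $n\ge1$ and at most $\log_+(1/f(a))$ for $n=0$. With $b_n=\sup I_n$ we have $\sum_n2^n\le C\sqrt\la$ and
$$
\sum_n2^n\log b_n=\int_1^{a}\sum_{n:\,b_n>x}2^n\,\frac{dx}x\le C\sqrt\la+\int_1^a\big(1+4\sqrt\la\,f(x)\big)\frac{dx}x .
$$
Summing \eqref{block2} and bracketing proves the proposition for finite $\sigma$.

For $\sigma\equiv\infty$ apply this result to the constants $\sigma=n$ and let $n\to\infty$. The forms increase to the form with the Dirichlet condition on $y=\pm f$, and the resolvents are compact, so each eigenvalue converges. The constant $C$ does not depend on $n$, and $\Phi_{\infty,(1,a)}$ and $R$ are continuous in $\la$. Hence the estimate passes to the limit.
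\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Beyond $x_\la$ we have $\mu_0\ge\la$, so $N_\la(A^N_{\tilde\sigma,(x_\la,\infty)})=0$ and $\phi_\sigma=0$ there. Thus \eqref{explicit-eq} follows from Proposition \ref{head} with $a=x_\la$. For constant $\sigma\in(0,\infty]$ and large $\la$, \eqref{mu} and \eqref{thin} give $f(x_\la)\ge\min(\la^{-1/2},\sigma/(2\la))$. If $f=\cO(x^{-\alpha})$, then $x_\la$ is therefore bounded by a power of $\la$, and $R(\la,x_\la)=\cO(\sqrt\la\log\la)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
Since $f$ is integrable and eventually monotone, $f=\cO(1/x)$. So $N_\la(A_\sigma)=\Phi_\sigma(\la)+o(\la)$. Put
$$
d(x,\la)=\phi_\sigma(x,\la)-\pi^{-1}(\la-w(x))_+^{1/2}\ge0 .
$$
By \eqref{phi}, $d/\la\to f/2\pi$ pointwise. Moreover $d\le\la f$. This follows from \eqref{phi} where $\sqrt\la f>1$, and from \eqref{thin} where $\sqrt\la f\le1$, because there only $k=0$ contributes. Dominated convergence gives the first formula, and Lemma \ref{one-dim} gives the second. Finally,
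$$
\sqrt{\la/2}\ |\{f>2\sigma/\la\}|\le\int_1^\infty(\la-w)_+^{1/2}dx\le\sqrt\la\ |\{f>\sigma/\la\}| .
$$
So Weyl's law is equivalent to $|\{f>s\}|=o(s^{-1/2})$ as $s\to0$, that is, to $x^2f\to0$.
\end{proof}

\subsection{Step 4}\label{step4}
It remains to treat the tail $J=(a,\infty)$ without monotonicity of $w$. Let $\sigma$ be bounded and $\la f^2\le1$ on $J$. Write $t=y/f$ and denote the mean over a cross-section by a bar. For $u$ in the form domain of $A^N_{\sigma,J}$ put $v=\bar u$ and $g=\overline{t\,\pd_yu}$. Then
\begin{gather*}
\overline{\pd_xu}=v'-f'g,\qquad\tfrac12\big(u(x,f)+u(x,-f)\big)=v+fg,\\
\overline{(\pd_yu)^2}\ge3g^2,\qquad\overline{u^2}\le v^2+f^2\,\overline{(\pd_yu)^2},
\end{gather*}
the last two by the Cauchy--Schwarz and Poincar\'e inequalities. So $v$ is in the form domain of $\cH^N_{\sigma,J}$, and
\begin{multline}\label{tail}
Q_{\sigma,J}[u]-\la\|u\|^2\\
\ge2\int_J\Big((v'-f'g)^2+3(1-\la f^2)g^2+2\sigma vg+(w-\la)v^2\Big)f\,dx .
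\end{multline}
We will combine this with
\begin{equation}\label{cs}
(v'-f'g)^2+\tau g^2\ge\frac{v'^2}{1+f'^2/\tau},\qquad\tau>0 .
\end{equation}

\begin{lemma}\label{tail-lem}
Let Assumption \ref{ass-b} hold, let $\delta_\pm$ be as in Theorem \ref{principle}, and fix $M\ge1$. For large $\la$ choose $a>x_0$ with $f(a)=M/\la$. Then for all sufficiently large $\la$
$$
N_{\la+\delta_-}(\cH^D_{\sigma,J})\le N_\la(A^D_{\sigma,J}),\qquad N_\la(A^N_{\sigma,J})\le N_{\la+\delta_+}(\cH^N_{\sigma,J}).
$$
\end{lemma}

\begin{proof}
As $\la\to\infty$ we have $a\to\infty$, and uniformly on $J$
\begin{equation}\label{small}
f=\cO(\la^{-1}),\qquad f'^2=o(\la^{-1}).
\end{equation}
Fix $\tau\in(0,1)$ with $\sigma_+^2/(3-2\tau)<\delta_+$. For large $\la$ we have $3\la f^2\le\tau$. We insert \eqref{cs} and
$$
(3-2\tau)g^2+2\sigma vg\ge-\frac{\sigma^2v^2}{3-2\tau}
$$
into \eqref{tail}. With $\eta=\sup_Jf'^2/\tau=o(\la^{-1})$, the right hand side of \eqref{tail} is then at least
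$$
\frac2{1+\eta}\int_J\Big(v'^2+wv^2-(1+\eta)\Big(\la+\frac{\sigma^2}{3-2\tau}\Big)v^2\Big)f\,dx .
$$
For large $\la$ we have $(1+\eta)(\la+\sigma^2/(3-2\tau))\le\la+\delta_+$ on $J$. The second inequality follows as in Lemma \ref{reduce}.

For $\delta_-=0$ the first inequality is \eqref{trivial}. Otherwise fix $s\in(0,\sigma_-)$ with $s^2/3>\delta_-$, and take
$$
u=v(x)\,\chi,\qquad\chi=1-\frac{sf}2\Big(t^2-\frac13\Big).
$$
We have $1\le\overline{\chi^2}=1+\cO(f^2)$, $\overline{(\pd_y\chi)^2}=s^2/3$ and $|\pd_x\chi|\le s|f'|$, and $\chi=1-sf/3$ on $y=\pm f$. By \eqref{small} and $2|vv'|\le\la^{-1/2}v'^2+\la^{1/2}v^2$,
\begin{multline*}
Q_{\sigma,J}[u]-\la\|u\|^2\\
\le2\int_J\Big((1+o(\la^{-1}))\,v'^2+\Big(w-\la+\frac{s^2-2s\sigma}3+o(1)\Big)v^2\Big)f\,dx .
\end{multline*}
For large $\la$ we have $\sigma\ge s$ on $J$. If $\int_J(v'^2+wv^2)f<(\la+\delta_-)\int_Jv^2f$, the right hand side is therefore at most $2(\delta_--s^2/3+o(1))\int_Jv^2f<0$.
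\end{proof}

\begin{proof}[Proof of Theorem \ref{disc}]
One implication is \eqref{trivial}. If $\cH_\sigma$ has discrete spectrum, so does $\cH^N_{\sigma,J}$. By Lemma \ref{tail-lem},
$$
N_\la(A_\sigma)\le N_\la(A^N_{\sigma,(1,a)})+N_{\la+\delta_+}(\cH^N_{\sigma,J})<\infty
$$
for all large $\la$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{principle}]
Let $M$, $a$ and $J$ be as in Lemma \ref{tail-lem}, and let $I=(1,a)$. We take $\la$ large depending on $M$, while the constants do not depend on $M$. Then $f\ge M/\la$ on $I$ and $\phi_\infty(\cdot,2\la)=0$ on $J$. By \eqref{phi},
$$
\Lambda:=\Phi_{0,I}(\la)=\Phi_\infty(\la)+\frac{(a-1)\sqrt\la}\pi\ \ge\ \frac{\sqrt\la}{3\pi}\int_I(1+\sqrt\la\,f)\,dx .
$$
In particular $R(2\la,a)\le C\sqrt\la\log(\la a)=o(\Lambda)$.

Let $\sigma_*=\sup\sigma$. By Lemma \ref{static}, passing from the coefficient $0$ to $\sigma_*$ raises each $\mu_k$ on $I$ by at most $2\sigma_*\la/M$. At most $1+\sqrt\la f$ modes contribute to $\phi_0$, so $\Phi_{\sigma_*,I}(\la)\ge(1-CM^{-1/2})\Lambda$. Proposition \ref{head} for the constants $0$ and $\sigma_*$, and monotonicity in $\sigma$, now give
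\begin{equation}\label{headA}
N_\la(A^{D/N}_{\sigma,I})=\big(1+\cO(M^{-1/2})\big)\Lambda .
\end{equation}
Fix $\delta\ge0$. Counting modes in the same way, $\Phi_\infty(\la+\delta)-\Phi_\infty(\la)=\cO(\Lambda/\sqrt\la)$. So by Theorem \ref{explicit}
\begin{equation}\label{headD}
N_{\la+\delta}(-\Delta^D_\Omega)=\Phi_\infty(\la)+o(\Lambda).
\end{equation}
On $I$ we have $w\le\sigma_*\la/M$ and $\int_I|\rho|=\cO(\log\la)$. Hence \eqref{pruefer} with $\varkappa=0$ yields
$$
N_{\la+\delta}(\cH^D_{\sigma,I})=\frac{(a-1)\sqrt\la}\pi+\cO(\Lambda/M).
$$
Adding this to \eqref{headD} and cutting $\cH_\sigma$ at $a$, we get
\begin{equation}\label{headN}
\cN(\la+\delta)=\big(1+\cO(M^{-1/2})\big)\Lambda+N_{\la+\delta}(\cH^{D/N}_{\sigma,J}).
\end{equation}
Bracketing at $a$, \eqref{headA}, Lemma \ref{tail-lem} and \eqref{headN} show that
$$
(1-CM^{-1/2})\,\cN(\la+\delta_-)\le N_\la(A_\sigma)\le(1+CM^{-1/2})\,\cN(\la+\delta_+)
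$$
for large $M$ and $\la\ge\la_0(M)$. This is \eqref{shift}.

Since $\cN$ is nondecreasing, the relation $\cN(\la+\delta)\sim\cN(\la)$ holds for one $\delta>0$ if and only if it holds for all. So \eqref{exact} implies \eqref{K}. Conversely, if $\sigma_->0$ we may take $\delta_->0$, and then \eqref{K} and \eqref{shift} force $\cN(\la+\delta_-)\sim\cN(\la)$. Finally, for a fixed large $M$, \eqref{headN} gives $\Lambda\le2\cN(\la)$. By \eqref{headD},
$$
N_{\la+1}(-\Delta^D_\Omega)-N_\la(-\Delta^D_\Omega)=o(\cN(\la)),
$$
which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neumann}]
By \eqref{trivial} the spectrum of $\cH_0$ is discrete, and its lowest eigenvalue $\la_1$ is positive. For $x\ge2$ take the test function which equals $1$ on $[x,n]$, vanishes outside $[x-1,n+1]$ and is linear in between. Letting $n\to\infty$ gives $\la_1\int_x^\infty f\le\int_{x-1}^xf$. Hence $\int_x^\infty f$ decays exponentially, and by monotonicity so does $f$. By \eqref{phi},
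$$
0\le\frac{|\Omega|}{4\pi}\,\la-\Phi_\infty(\la)\le\int_1^\infty\min(\sqrt\la,\la f)\,dx=\cO(\sqrt\la\log\la).
$$
Choose $a>x_0$ with $\sqrt\la\,f(a)=1/2$, so that $a=\cO(\log\la)$. Put $I=(1,a)$ and $J=(a,\infty)$. Then $\Phi_{0,I}(\la)=\Phi_\infty(\la)+(a-1)\sqrt\la/\pi$, and \eqref{pruefer} gives $N_\la(\cH^D_{0,I})=(a-1)\sqrt\la/\pi+\cO(\log\la)$. By Proposition \ref{head},
$$
N_\la(A^{D/N}_{0,I})=\frac{|\Omega|}{4\pi}\,\la+N_\la(\cH^D_{0,I})+\cO(\sqrt\la\log\la).
$$
In view of \eqref{trivial} it remains to show that for large $\la$
\begin{equation}\label{two}
N_\la(A^N_{0,J})\le N_\la(\cH^D_{0,J})+2 .
\end{equation}

By \eqref{tail}, and \eqref{cs} with $\tau=1$, the left hand side is at most one plus the index of
$$
\int_J\Big(\frac{v'^2}{1+f'^2}-\la v^2\Big)f\,dx,\qquad v(a)=0 .
$$
We compare two Pr\"ufer angles, as in renormalised oscillation theory \cite{gst}. Let $\theta_1$ and $\theta_0$ solve \eqref{pruefer} with $w=0$ and with $\varkappa=f'^2$ and $\varkappa=0$ respectively, both vanishing at $a$. Their difference $d=\theta_1-\theta_0$ satisfies
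$$
d'=\sqrt\la\,f'^2\cos^2\theta_1-\rho\cos(\theta_1+\theta_0)\sin d\le\sqrt\la\,f'^2+\rho\,|\pi-d| .
$$
As long as $d\le\pi$, this means $((\pi-d)/f)'\ge-\sqrt\la\,f'^2/f$, and so
$$
\frac{\pi-d(x)}{f(x)}\ge\sqrt\la\,\Big(2\pi-\int_a^\infty\frac{f'^2}f\,dx\Big).
$$
For large $\la$ the right hand side is positive by \eqref{fisher}. Thus $d$ never reaches $\pi$, and $\theta_1$ attains at most one more multiple of $\pi$ than $\theta_0$. This proves \eqref{two}.
\end{proof}

\section{Counterexamples}\label{counter}

\subsection{Finite volume}
The examples of section \ref{examples} in which \eqref{K} fails have infinite area. For variable $\sigma$ this is not essential.

\begin{proposition}
There are smooth $f$ and $\sigma$ such that $|\Omega|<\infty$, $f'\le0$, $f''\to0$, $\sigma\to2$, the derivatives $\sigma'$ and $\sigma''$ are bounded, and \eqref{K} is false.
\end{proposition}

\begin{proof}
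Fix a smooth nonincreasing $\eta:[0,1]\to[0,1]$ which equals $1$ near $0$ and $0$ near $1$. Fix a smooth $1$-periodic $\chi:\R\to[0,1]$ which vanishes near the integers and satisfies $\{\chi=1\}\cap[0,1]=[\frac13,\frac23]$. Put $k_j=4^j$, $\eps_0=1$ and $a_1=1$. We will choose $\eps_j\le\eps_{j-1}/2$ so that $\ell_j=2^{-j}/\eps_j$ is an integer. Set $a_{j+1}=a_j+1+\ell_j$ and
\begin{align*}
f&=\eps_j+(\eps_{j-1}-\eps_j)\,\eta(x-a_j),&\sigma&=2&&\text{on }[a_j,a_j+1],\\
f&=\eps_j,&\sigma&=2-k_j^{-2}\chi(k_jx)&&\text{on }[a_j+1,a_{j+1}].
\end{align*}
These functions have the stated regularity, $|\Omega|<\infty$, and $w\to\infty$, so the spectrum is discrete.

The interval $[a_j+1,a_{j+1}]$ consists of $k_j\ell_j=2^j/\eps_j$ periods. By monotone convergence of forms, the lowest Dirichlet and Neumann eigenvalues of $-d^2/dx^2+w$ on one period are both
$$
(2-k_j^{-2})/\eps_j+9\pi^2k_j^2+o(1)\qquad\eps_j\to0 .
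$$
Let $\la_j$ be the Neumann one. For small $\eps_j$ we have $1/\eps_j\le\la_j\le2/\eps_j$, and the Dirichlet one is below $\la_j+1$. Hence $N_{\la_j+1}(\cH_\sigma)\ge2^{j-1}\la_j$.

On the other hand $w\ge2/\eps_j$ beyond $a_{j+1}$. Neumann bracketing and \eqref{pruefer} give
$$
N_{\la_j}(\cH_\sigma)\le N_{\la_j}(\cH^N_{\sigma,(1,a_j+1)})\le a_j\sqrt{\la_j}+\log(1/\eps_j)+2\le\la_j
$$
if $\eps_j$ is small enough. Since $N_\la(-\Delta^D_\Omega)=\cO(\la)$, condition \eqref{exact} is violated. By Theorem \ref{principle}, \eqref{K} fails.
\end{proof}

\subsection{The size of the remainder}

\begin{proposition}
{\rm(a)} If $f=\cO(x^{-\alpha})$ for some $\alpha>0$, then
$$
\limsup_{\la\to\infty}\ \la^{-1/2}\big(\Phi_\infty(\la)-N_\la(A_\infty)\big)>0 .
$$
{\rm(b)} For every constant $\sigma\in(0,\infty)$ there are a decreasing Lipschitz $f\to0$ and $\la_n\to\infty$ such that
$$
\Phi_\sigma(\la_n)-N_{\la_n}(A_\sigma)\ge\tfrac1{30}\,R(\la_n,x_{\la_n}).
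$$
\end{proposition}

\begin{proof}
(a) The sliced Golden--Thompson inequality \cite{si}, applied with the Dirichlet heat kernel of $(1,\infty)$, reads
$$
\operatorname{Tr}e^{-sA_\infty}\le(4\pi s)^{-1/2}\int_1^\infty\big(1-e^{-(x-1)^2/s}\big)\sum_ke^{-s\mu_k(x)}\,dx .
$$
Without the term $e^{-(x-1)^2/s}$ the right hand side equals $s\int_0^\infty e^{-s\la}\Phi_\infty(\la)\,d\la<\infty$. Therefore
$$
s\int_0^\infty e^{-s\la}\big(\Phi_\infty(\la)-N_\la(A_\infty)\big)\,d\la\ge c\,s^{-1/2}
$$
for some $c>0$ and all small $s$. This implies the claim.

(b) By \eqref{mu}, $\mu_0=\tau$ if and only if $f=\varphi(\tau):=\tau^{-1/2}\arctan(\sigma\tau^{-1/2})$. Start with $b_0=1$ and $f(1)=1$, and put $a_n=b_{n-1}+1$. Let
$$
f(x)=\varphi\Big(\la_n-\frac{x^{-2}-b_n^{-2}}{16}\Big)\quad\text{on }J_n=[a_n,b_n],
$$
and let $f$ be linear on $[b_{n-1},a_n]$. Then $x_{\la_n}=b_n$. For large $\la_n$ the following hold, whatever the value of $b_n$. We have $f(a_n)\le f(b_{n-1})/2$ and $f(a_n)\le\sqrt2f(b_n)$. The interval $J_n$ is a block of order $1$ for $\la_n$, on which $|f'|\le1$ and \eqref{regular} holds. Moreover $K\le1$ on $J_n$, by \eqref{G} and \eqref{Kest}.

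Write $\psi=\xi\exp(-\int_{a_n}^x\rho c_0^2)$. The exponential lies in $[2^{-1/2},1]$, so
$$
q_-[\psi]\ge\int_{J_n}\Big(\frac{\xi'^2}4-\frac{\xi^2}{16x^2}\Big)dx .
$$
By Hardy's inequality this is nonnegative if $\xi(a_n)=0$. Lemma \ref{reduce} and Proposition \ref{head} give
$$
N_{\la_n}(A_\sigma)\le N_{\la_n}(A^N_{\sigma,(1,a_n)})+1\le C_n,
$$
where $C_n$ denotes constants independent of $b_n$. On the other hand,
$$
\Phi_\sigma(\la_n)\ge\frac{\log b_n}{4\pi}-C_n,\qquad R(\la_n,b_n)\le2\log b_n+C_n .
$$
Since $8\pi<30$, it suffices to take $b_n$ large.
\end{proof}

\appendix
\section{}\label{app}

The transverse form in \eqref{straight} is
\begin{equation}\label{trans}
f^{-2}\|\pd_te\|^2+w\big(e(1)^2+e(-1)^2\big),\qquad e\in H^1(-1,1).
\end{equation}
Put $\beta=\sigma f=wf^2<\infty$. The eigenvalues are $\mu_k=\nu_k^2/f^2$, where $\nu_k=k\pi/2+\gamma_k$, $\nu_k\tan\gamma_k=\beta$ and $0\le\gamma_k<\pi/2$. The normalised eigenfunctions $e_k=n_k\cos(\nu_kt-k\pi/2)$, $n_k>0$, have parity $(-1)^k$. They satisfy $\pd_te_k(1)=-\beta c_k$, where $c_k=e_k(1)$. The eigenvalues are simple, so $\nu_k^2$ and $e_k$ depend analytically on $\beta\in[0,\infty)$.

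\begin{lemma}\label{static}
We have $0<c_k\le1$ and $\beta^2c_k^2\le\frac32\|\pd_te_k\|^2$. As a function of $(f,w)$, the eigenvalue $\mu_k$ is nonincreasing in $f$, and $0\le\pd\mu_k/\pd w\le2$. Moreover $\mu_0\le w$, and
\begin{equation}\label{thin}
\sqrt\la\,f\le1,\ \ \mu_0<\la\quad\Longrightarrow\quad w\le\mu_0+\la^2f^2\le2\la .
\end{equation}
\end{lemma}

\begin{proof}
Since $n_k^{-2}=1+\sin(2\gamma_k)/(2\nu_k)\ge1$, we have $0<c_k=n_k\cos\gamma_k\le1$. The second inequality amounts to
$$
\int_{-1}^1\sin^2(\nu_kt-k\pi/2)\,dt\ge\tfrac23\sin^2\gamma_k .
$$
For $k\ge1$ the integral is at least $1-1/\pi>2/3$. For $k=0$ use $\sin(\nu_0t)\ge t\sin\nu_0$ on $[0,1]$.

Monotonicity in $f$ is clear from \eqref{trans}, and $\pd\mu_k/\pd w=2c_k^2$ by first order perturbation theory. A constant test function gives $\mu_0\le w$. Under the hypothesis of \eqref{thin} we have $\nu_0<1$, so $w=\mu_0\tan\nu_0/\nu_0\le\mu_0(1+\nu_0^2)$.
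\end{proof}

\begin{lemma}\label{coupling}
Let $f$ be nonincreasing and let $w$ be nondecreasing and Lipschitz on an interval. Put
$$
m(\tau)=2\rho\tau+2f^{-2}(\beta'+\rho\beta+\rho\beta^2).
$$
Then, almost everywhere, $B_{jk}=0$ for odd $j-k$ and \eqref{B} holds for even $j-k$. Furthermore
\begin{gather}
(\nu_k^2+\beta+\beta^2)\,c_k^2=\nu_k^2,\label{ck}\\
\rho f^2w^2c_k^2\le\mu_k'\le2\rho\mu_k+2c_k^2w' .\label{FH}
\end{gather}
\end{lemma}

\begin{proof}
For odd $j-k$ use parity. Let $j-k$ be even. The function $g=t\,\pd_te_k$ satisfies $-\pd_t^2g=\nu_k^2g+2\nu_k^2e_k$, $g(1)=-\beta c_k$ and $\pd_tg(1)=-(\beta+\nu_k^2)c_k$. Green's formula gives
$$
(\nu_k^2-\nu_j^2)\langle e_j,t\,\pd_te_k\rangle+2\nu_k^2\delta_{jk}=2(\nu_k^2+\beta+\beta^2)\,c_jc_k .
$$
For $j=k$ this is \eqref{ck}. By first order perturbation theory,
$$
\pd_\beta\nu_k^2=2c_k^2,\qquad(\nu_k^2-\nu_j^2)\langle e_j,\pd_\beta e_k\rangle=2c_jc_k\quad(j\ne k).
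$$
Since $\pd_xe_k=\beta'\pd_\beta e_k$, these identities give the formula for $B_{jk}$, $j\ne k$. On the diagonal $\langle e_k,\pd_xe_k\rangle=0$ and $\langle e_k,\cD e_k\rangle=c_k^2$. By \eqref{ck},
$$
\mu_k'=2f^{-2}(\rho\nu_k^2+\beta'c_k^2)=c_k^2\,m(\mu_k).
$$
Differentiating \eqref{trans} instead, we get $\mu_k'=2\rho f^{-2}\|\pd_te_k\|^2+2c_k^2w'$. With Lemma \ref{static} this proves \eqref{FH}.
\end{proof}

\end{document}
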